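\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\ff}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathrm K}
\newcommand{\T}{\mathrm T}
\newcommand{\HH}{\mathrm H}
\newcommand{\RR}{\mathrm R}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}

\title{Riemann-Roch in the Chow ring for K\"ahler fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Grothendieck-Riemann-Roch formula in its original form, with values in the rational Chow ring, for every holomorphic map from a compact K\"ahler manifold to a projective manifold whose general fiber is projective. Neither the map nor its source has to be algebraic, and arbitrary singular fibers and coherent sheaves are allowed.
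\end{abstract}
\maketitle

\section{Introduction}

In the form given to it by Grothendieck, the Riemann-Roch theorem is an identity between algebraic cycles:

\begin{theorem}\cite{BS}\label{classical}
If $f\colon X\to Y$ is a morphism of projective manifolds and $\ff$ is a coherent sheaf on $X$, then $\ch(\RR f_*\ff)\,\td(Y)=f_*(\ch(\ff)\,\td(X))$ in the rational Chow ring of $Y$.
\end{theorem}

Its analytic versions replace cycles by cohomology classes. The formula was established in Hodge cohomology by O'Brian, Toledo and Tong \cite{OTT}, and in singular cohomology by Levy \cite{Le}. Bismut's theorem for submersions \cite{B} later led to the following refinement:

\begin{theorem}\cite{BSW}
For any holomorphic map between compact complex manifolds and any coherent sheaf on its source, the Grothendieck-Riemann-Roch formula holds in Bott-Chern cohomology.
\end{theorem}

In rational Deligne cohomology, Grivaux constructed Chern classes of coherent sheaves and proved the formula for projective morphisms \cite{G1} (see also \cite{Wu}). For an arbitrary proper submersion, he showed that the error in the formula for the determinant of the cohomology does not change when the bundle is deformed \cite{G2}.

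\medskip
Suppose now that the target $Y$ is projective. The sheaves $\RR^if_*\ff$ are then algebraic, so the left-hand side of the formula is still a cycle. By Mumford's theorem \cite{Mum}, a cycle carries in general much more information than its Deligne class. We ask whether this cycle obeys Grothendieck's formula when $X$ is not algebraic. As far as we know, this has not been studied before.

The right-hand side must first be defined, as $X$ may have very few subvarieties. Let $\K(X)$ be the Grothendieck group of coherent sheaves on $X$, tensored with $\Q$, and write $g_!$ for direct images. Let $F^p\K(X)$ be the span of the classes
\begin{equation}\label{gen}
g_!\bigl((L_1-1)\cdots(L_m-1)\bigr),\qquad m+\dim X-\dim Z\geq p,
\end{equation}
where $Z$ is a compact manifold, $g\colon Z\to X$ is a projective morphism and the $L_i$ are line bundles on $Z$. These generators are modelled on the cobordism cycles of \cite{LM}. We put $\CH^p(X)=F^p/F^{p+1}$. We will see that these groups form a graded ring, that there is a natural Chern character $\K(X)\to\prod_p\CH^p(X)$, and that both are the usual ones when $X$ is projective. Our main result is:

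\begin{theorem}\label{main}
Let $f\colon X\to Y$ be a holomorphic map from a compact K\"ahler manifold to a projective manifold, and let $d=\dim Y-\dim X$. Assume that the general fiber of $X\to f(X)$ is projective or, more generally, that the general fiber of the algebraic reduction of $X$ is Moishezon. Then $f_!$ sends $F^p\K(X)$ to $F^{p+d}\K(Y)$ for all $p$. If $f_*\colon\CH^p(X)\to\CH^{p+d}(Y)$ is the induced map, then for any coherent sheaf $\ff$ on $X$,
\[
\ch(\RR f_*\ff)\,\td(Y)=f_*\bigl(\ch(\ff)\,\td(X)\bigr)
\]
in the rational Chow ring of $Y$.
\end{theorem}

Such maps need not be projective. A two-dimensional torus of algebraic dimension one already gives an example (see \cite{CH}). The theorem covers all maps to projective manifolds from K\"ahler manifolds of algebraic codimension one, and all K\"ahler fibrations in abelian varieties over a projective base.

The first assertion is not formal, because $L-1$ need not be nilpotent in $\K(X)$. It implies that $k\mapsto\ch(\RR f_*(\ff\otimes L^k))$ is a polynomial of degree at most $\dim X$ with coefficients in the Chow ring of $Y$. In particular, twisting $\ff$ by a torsion line bundle does not change this cycle.

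\medskip
The proof rests on a variation statement, in the spirit of \cite{G2} but at the level of Grothendieck groups. We reduce to fibrations obtained by regluing an algebraic family of abelian varieties by local translations. We then reglue once more to reach an algebraic fibration. This modifies the direct images by line bundles on subvarieties of the base, and an argument on Hodge types shows that, for a suitable regluing, all these line bundles are trivial. The regluing construction goes back to Kodaira and Nakayama. It was applied to algebraic approximation in \cite{CHL} and \cite{Lin}, and the Hodge structure that we use appears in \cite{Lin} for elliptic fibrations.

We do not settle the case of an arbitrary K\"ahler source. For products, however, some non-algebraic and even non-K\"ahler fibers can be treated:

\begin{theorem}\label{second}
Let $Y$ be a projective manifold. Let $S$ be a compact complex manifold of algebraic dimension zero whose proper subvarieties are Moishezon, for instance a minimal class VII surface with $b_2>0$. Then the conclusions of Theorem \ref{main} hold for the projection $Y\times S\to Y$.
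\end{theorem}

In \S\ref{kth}, we construct the ring $\CH(X)$ and reduce the formula to a statement about sheaves modulo torsion. In \S\ref{ab}, we study fibrations in abelian varieties; the variation statement is Proposition \ref{variation}. Both theorems are proved in \S\ref{pf}.

\section{Analytic K-theory}\label{kth}

All manifolds are compact and connected. A map is \emph{projective} if it has a relatively ample line bundle. A map $Z\to X$ is \emph{Moishezon} if $Z$ is bimeromorphic over $X$ to a manifold projective over $X$. Moishezon maps are stable under composition and include all generically finite maps.

The group $\K(X)$ is a ring for the derived tensor product. Let $\T(X)$ be the ideal spanned by torsion sheaves. As in \cite{G1}, we replace global resolutions by the following standard facts.
\begin{itemize}
\item[--] The classes of sheaves supported in a compact analytic subset are sums of direct images from resolutions of its subvarieties. In particular, $\T(X)$ is spanned by direct images from resolutions of proper subvarieties.
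\item[--] Finitely many given classes become, on a modification $X'$, combinations of vector bundles modulo $\T(X')$.
\item[--] If $\pi$ is a modification or a projective bundle, then $\pi_!\pi^*=\mathrm{id}$. In the second case, the $\oo(k)$ generate the source of $\pi_!$ as a module over its target.
\end{itemize}

\begin{definition}
Let $\varphi$ be a linear map from $\K(X)$ to a $\Q$-vector space. If $R\subset\K(X)$ is a finitely generated subalgebra, with ideal $I_R$ of elements of rank zero, we say that $\varphi$ is \emph{continuous on $R$} if it kills a power of $I_R$. It is \emph{continuous} if this holds for all $R$. It is \emph{regular} if $\varphi g_!$ is continuous for every Moishezon map $g\colon Z\to X$.
\end{definition}

A continuous map can be evaluated on power series in finitely many classes of rank zero. If $\varphi$ is regular, so is $x\mapsto\varphi(yx)$ for every $y$.

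\begin{lemma}\label{cont}
Let $j$ run through resolutions of the proper subvarieties of $X$.
\begin{enumerate}
\item[(i)] If $\varphi$ is continuous on $R$ and all the $\varphi j_!$ are continuous, then $\varphi$ is continuous on any algebra generated by $R$ and finitely many elements of $\T(X)$.
\item[(ii)] If $p$ is a projective bundle over $X$, then $\varphi$ is continuous if and only if $\varphi p_!$ is.
\item[(iii)] If $\pi$ is a modification of $X$, then $\varphi$ is regular if and only if $\varphi\pi_!$ is.
\item[(iv)] If $\varphi$ is continuous and all the $\varphi j_!$ are regular, then $\varphi$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a monomial containing a factor $j_!t$, use $\varphi(j_!t\cdot y)=\varphi j_!(t\cdot j^*y)$.

(ii) One direction follows from $p_!p^*=\mathrm{id}$. Conversely, any finitely generated algebra upstairs lies in some $R[\xi]$, with $\xi=\oo(1)-1$ satisfying a monic equation whose lower coefficients are in $I_R$. High powers of its augmentation ideal lie in $I_R^N\,R[\xi]$, and we apply the projection formula.

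(iii) The direct implication is clear. For the converse, Chow's lemma reduces us to a blow-up with smooth center $C$ and exceptional divisor $E$. Let $Z\to X$ be Moishezon. Either a modification of $Z$, or the projective bundle $Z\times_CE$, has a Moishezon map to the blow-up. In both cases continuity descends to $Z$.

(iv) We prove that $\varphi g_!$ is continuous by induction on $\dim Z$. If $g$ is not surjective, a modification of $Z$ maps to a resolution of $g(Z)$ and the hypothesis applies. If $g$ is a modification, $\K(Z)=g^*\K(X)+\T(Z)$ and we use (i).

In general we may assume that $g$ is projective and surjective. Consider finitely many sheaves $\ff_k$ on $Z$. For large $l$, the sheaves $\oo(l)$ and $\ff_k(l)$ are generated by their direct images. On a modification $X'$ of $X$, these direct images become locally free modulo torsion. After modifying $Z$, we thus get a map $h$ from $Z$ to a fiber product $p\colon P\to X'\to X$ of Grassmann bundles, such that the $\ff_k$ lie in $h^*\K(P)+\T(Z)$. Passing to flag bundles and using (ii), we see that $\varphi p_!$ is continuous. Since $\varphi g_!(h^*y)=\varphi p_!(y\cdot h_!1)$, we conclude by (i) and the induction hypothesis.
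\end{proof}

For a perfect complex $\ff$, let $\psi(\ff)$ be the difference between the classes of the invariant and anti-invariant parts of $\ff\otimes^{\mathbb L}\ff$ under the exchange of the factors. This is Atiyah's description of the second Adams operation, used for Riemann-Roch by Nori \cite{No}. It defines a ring endomorphism of $\K(X)$ commuting with pullbacks. For a vector bundle $V$, put $\theta(V)=\sum_k\Lambda^kV$, and set
\[
\theta_X=\theta(\Omega^1_X),\qquad\Psi_X(x)=\psi(x)\,\theta_X^{-1}.
\]
Here $\theta_X^{-1}$ is expanded as a power series in $\theta_X-2^{\dim X}$, so $\varphi(\Psi_Xx)$ makes sense for continuous $\varphi$. Theorem \ref{classical} is equivalent to the commutation of $\Psi$ with direct images.

We write $\widehat R(G)$ for the rational representation ring of a product $G$ of general linear groups, completed at its augmentation ideal. It is the ring of power series in the universal Chern classes, and $\psi$ acts by $2^k$ in degree $k$. An identity in this ring can be checked on products of Grassmannians.

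\begin{proposition}\label{moi}
If $\varphi$ is regular on $\K(X)$ and $g\colon Z\to X$ is Moishezon, then $\varphi(\Psi_X\,g_!z)=\varphi g_!(\Psi_Z\,z)$ for all $z$ in $\K(Z)$.
\end{proposition}

\begin{proof}
The statement is stable under composition. We start with three special cases.

\smallskip
-- If $g$ is an embedding with normal bundle $N$, then $\mathcal Tor_k^{\oo_X}(\oo_Z,\oo_Z)=\Lambda^kN^*$, and the exchange of the factors acts on it by $(-1)^k$. Hence $\psi(g_!z)=g_!(\psi(z)\,\theta(N^*))$. We conclude because $g^*\theta_X=\theta_Z\,\theta(N^*)$.

-- If $g$ is a projective bundle, the projection formula reduces us to $z=\oo(k)$. The required equality $\psi(g_!\oo(k))=g_!(\oo(2k)\,\theta(\Omega^1_{Z/X})^{-1})$ is an identity in $\widehat R(\mathrm{GL}_r)$, and follows from Theorem \ref{classical}.

-- Let $g$ be the blow-up of a submanifold $i\colon C\to X$ with normal bundle $N$. Let $j\colon E\to Z$ be the exceptional divisor and $p\colon E\to C$ its projection. Then $\K(Z)=g^*\K(X)+j_!\K(E)$, and the previous cases take care of the second summand. By the projection formula, it remains to treat $z=1$.

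The quotient $\Omega^1_Z/g^*\Omega^1_X$ is $j_*\Omega^1_{E/C}$, and the kernel $M$ of $\Omega^1_{Z|E}\to\Omega^1_{E/C}$ is an extension of $p^*\Omega^1_C$ by $\oo_E(1)$. Therefore $\Omega^k_Z/g^*\Omega^k_X$ has a filtration with quotients
\[
j_*\bigl(\Lambda^aM\otimes\Omega^b_{E/C}(l)\bigr),\qquad a+b=k,\quad0\leq l<b.
\]
It follows that $\theta_Z^{-1}-g^*\theta_X^{-1}=j_!(p^*\theta_C^{-1}\cdot u)$, where $u$ is a universal series in $\oo_E(1)$ and $N$. So the two sides of the formula differ by $\varphi i_!(\theta_C^{-1}s(N))$, for a universal element $s$ of $\widehat R(\mathrm{GL}_r)$. Take for $C$ a Grassmannian and for $X$ the projective completion of $N$. Then $i_!$ is injective, and Theorem \ref{classical} gives $s=0$.

\smallskip
By the last case, the statement for $g$ is equivalent to the statement for its composition with a smooth blow-up of $Z$. By weak factorization \cite{AKMW}, it depends only on the bimeromorphic class of $Z$ over $X$. We may thus assume that $g$ is projective. Take an embedded resolution of $g(Z)$ and blow it up until $g_*\oo(l)$, for some large $l$, becomes locally free modulo torsion. Then $Z$ is bimeromorphic to a subvariety of a projective bundle over this manifold. An embedded resolution of that subvariety maps to $X$ by a composition of maps of the three types above.
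\end{proof}

We now turn to the filtration. Since $\pi_!\pi^*=\mathrm{id}$ for modifications, Moishezon maps may be allowed in \eqref{gen}.

\begin{lemma}\label{chow}
The $F^p$ are ideals, $F^0=\K(X)$, and the quotient maps $\K(X)\to\K(X)/F^p$ are regular. The operation $\psi$ preserves $F^p$ and acts by $2^p$ on $F^p/F^{p+1}$.
\end{lemma}

\begin{proof}
Let $g_!u$ be a generator \eqref{gen} of $F^p$. We claim that $g_!(zu)\in F^{p+1}$ if $z\in\K(Z)$ has rank zero. For $z\in\T(Z)$, this follows by induction on $\dim Z$. After a modification, we are left with $z=V-\operatorname{rk}V$ for a vector bundle $V$. On a $\mathbb P^e$-bundle, $(1-\oo(-1))^e$ has direct image $1$. So on the flag bundle of $V$ there is, up to sign, a product of classes $L-1$ with direct image $1$, whose number of factors is the relative dimension. As $z$ becomes a sum of classes $L-1$ there, the claim follows.

Thus multiplication by a class of rank zero sends $F^p$ to $F^{p+1}$. Since a Moishezon map $g$ sends $F^N\K(Z)$ to $F^{N+\dim X-\dim Z}\K(X)$, the first sentence of the lemma is proved. Finally, Proposition \ref{moi} gives, modulo $F^{p+1}$,
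\[
\psi(g_!u)\equiv\theta_X\cdot g_!\Bigl(u\,\theta_Z^{-1}\prod_i(L_i+1)\Bigr)\equiv2^{\,m+\dim X-\dim Z}\,g_!u.\qedhere
\]
\end{proof}

The eigenspaces of the ring endomorphism $\psi$ therefore identify $\varprojlim\K(X)/F^p$ with $\prod_p\CH^p(X)$, and the product respects the grading. We define $\ch$ as the natural map from $\K(X)$ to this ring, and $\td(X)$ as the usual series in the components of $\ch(T_X)$. If $X$ is projective, $F^p$ is the filtration by codimension of support, and we recover the rational Chow ring with its Chern character.

\medskip
From now on we fix a projective manifold $Y$, and consider manifolds $X$ endowed with a map $f\colon X\to Y$.

\begin{definition}
If $f_!$ is regular, we put $\delta_X(x)=\Psi_Y(f_!x)-f_!(\Psi_Xx)\in\K(Y)$. We say that $X$ is \emph{good} if $f_!$ is regular and $\delta_X=0$.
\end{definition}

If $f_!$ is regular and $g\colon Z\to X$ is Moishezon, Proposition \ref{moi} reads
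\begin{equation}\label{trans}
\delta_Z=\delta_X\circ g_!.
\end{equation}
So a manifold which is Moishezon over a good one is good. The manifold $Y$ is good by Lemma \ref{chow}, hence all Moishezon manifolds over $Y$ are good. By Lemma \ref{cont} (iii), goodness is a bimeromorphic invariant of manifolds over $Y$.

\begin{lemma}\label{grr}
If $X$ is good, the conclusions of Theorem \ref{main} hold for $f$.
\end{lemma}

\begin{proof}
On a manifold of dimension $n$, the splitting principle gives the universal identity $\Psi(\td^{-1})=2^{-n}\,\td^{-1}$. Consider a generator \eqref{gen} of $F^p\K(X)$. The bundles $T_Z$ and $L_i$ allow us to evaluate $(fg)_!$ on $\widehat R(\mathrm{GL}_{\dim Z}\times\mathbb G_m^m)$. If $c$ is homogeneous of degree $k$ in this ring, then $(fg)_!(c\,\td^{-1})$ is an eigenvector of $\Psi_Y$ for the eigenvalue $2^{k-\dim Z}$, because $Z$ is good. This means that
\[
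\td(Y)\cdot(fg)_!(c\,\td^{-1})\in\CH^{k+\dim Y-\dim Z}(Y).
\]
The product $\prod(L_i-1)$ is a sum of terms $c\,\td^{-1}$ with $k\geq m$, so $f_!F^p\subset F^{p+d}$.

Hence $f_!$ extends to $\prod_p\CH^p(X)$. For $c\in\CH^k(X)$, the same computation shows that $\td(Y)\,f_!(c\,\td(X)^{-1})$ is homogeneous of degree $k+d$. It is then equal to its leading term $f_*c$. We sum over the components $c$ of $\ch(\ff)\,\td(X)$.
\end{proof}

Let us call \emph{cover} a generically finite surjective map $\pi\colon Z\to X$ such that $\pi_!1\equiv\deg\pi$ modulo $\T(X)$. Modifications are covers. So are the maps obtained from a fibration over a projective manifold $B$ by base change along an alteration $B'\to B$, since coherent sheaves on $B$ are generically free.

\begin{lemma}\label{crit}
Assume that the resolutions of all proper subvarieties of $X$ are good.
\begin{enumerate}
\item[(i)] Suppose that for each finite subset $\Sigma$ of $\K(X)$ there are a cover $\pi\colon Z\to X$ and a finitely generated algebra $R\subset\K(Z)$, such that $\pi^*\Sigma\subset R+\T(Z)$ and $(f\pi)_!$ is continuous on $R$. Then $f_!$ is regular.
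\item[(ii)] If $f_!$ is regular and $\pi\colon Z\to X$ is a cover, then $\delta_Z$ vanishes on $\T(Z)$ and $\deg\pi\cdot\delta_X=\delta_Z\circ\pi^*$.
\end{enumerate}
In particular, $X$ is good as soon as it has a good cover.
\end{lemma}

\begin{proof}
(i) A proper subvariety of $Z$ is Moishezon over a proper subvariety of $X$, so its resolutions are good. By Lemma \ref{cont} (i), $(f\pi)_!$ is continuous on the algebra generated by $\pi^*\Sigma$. Writing $\deg\pi=\pi_!1+t$ with $t\in\T(X)$, we have
\[
\deg\pi\cdot f_!(y)=(f\pi)_!(\pi^*y)+f_!(ty).
\]
So $f_!$ is continuous, and Lemma \ref{cont} (iv) applies.

(ii) By \eqref{trans}, $\delta_X$ vanishes on $\T(X)$, which contains $\pi_!\T(Z)$. Both assertions now follow from \eqref{trans} applied to $\pi$.
\end{proof}

\section{Fibrations in abelian varieties}\label{ab}

In this section, $B$ is a projective manifold and $j\colon B^\circ\to B$ is the inclusion of the complement of a simple normal crossing divisor. We will use the following theorem of Koll\'ar \cite{Ko}, extended to the K\"ahler case in \cite{Sa2} and \cite{Ta}:

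\medskip\noindent
$(*)$ \emph{Let $h\colon X\to B$ be a surjective map from a compact K\"ahler manifold, smooth over $B^\circ$. Then $\RR^qh_*\oo_X$ is locally free. If $\RR^qh_*\C$ has unipotent local monodromy on $B^\circ$, this sheaf is the canonical extension of the corresponding Hodge bundle.}

\medskip
When a fibration is Moishezon locally over its base, it is locally and generically the pullback of an algebraic family by a meromorphic map to a Hilbert scheme. The same holds for sheaves on it, with Quot schemes. Algebraic constructions on the fibers then produce meromorphic objects, a fact that we use without further comment.

\medskip
Consider a toroidal compactification of the moduli space of principally polarized abelian varieties with a level structure of level at least $3$. By \cite[Chap.\ VI, \S1]{FC}, it can be chosen so that the universal abelian variety has a compactification on which the universal semi-abelian scheme acts. Suppose given a morphism from $B$ to this space sending $B^\circ$ to the interior.

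Let $G\to B$ be the resulting semi-abelian scheme, $A$ its restriction to $B^\circ$, $\g$ its Lie algebra, and $\Lambda\subset\g$ its sheaf of periods, that is, the kernel of the exponential map. The restriction $H$ of $\Lambda$ to $B^\circ$ is a polarized variation of Hodge structure of weight $-1$ with unipotent local monodromy. We have $\Lambda=j_*H$, and $\g$ is the quotient by $F^0$ of the canonical extension of $H\otimes\oo$.

Pull back the compactified universal family, and take the functorial resolution of its main component. We obtain a Moishezon manifold $W_0\to B$, equal to $A$ over $B^\circ$, on which $G$ acts.

\begin{definition}
Let $\eta\in\HH^1(B,\g)$ be represented by a cocycle $(\eta_{ik})$ on a Stein cover $(U_i)$ of $B$. The \emph{twist} $w\colon W_\eta\to B$ is obtained by gluing the manifolds $W_{0|U_i}$ by means of the automorphisms $\exp\eta_{ik}$.
\end{definition}

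The sheaf $\g$ still acts on $W_\eta$ by vertical vector fields. By $(*)$, applied to a projective compactification of $A$, the sheaf $\RR^1w_*\oo$ is locally free and is a canonical extension. If $\eta$ comes from $\HH^1(B,\Lambda_\Q)$, then $W_{N\eta}\simeq W_0$ for some $N>0$. Multiplication by $N$ gives a generically finite meromorphic map $W_\eta\dashrightarrow W_{N\eta}$, so $W_\eta$ is Moishezon in this case.

\medskip
If $\pi$ is any semi-abelian scheme of relative dimension $e$, its rational sheaf of periods is $\RR^{2e-1}\pi_!\Q(e)$. This sheaf underlies a complex of mixed Hodge modules \cite{Sa1}, compatibly with base change and homomorphisms. Its cohomology groups thus carry functorial mixed Hodge structures. Its stalks have weights $-2$ and $-1$, and their $F^0$ is the kernel of the map to the Lie algebra. We denote Deligne's bigrading of a mixed Hodge structure by $I^{p,q}$, and recall that it is an exact functor.

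\begin{lemma}\label{hodge}
The space $V=\HH^1(B,\Lambda_\Q)$ is pure of weight zero. The map $V_\C\to\HH^1(B,\g)$ kills $F^0$ and induces an isomorphism $V^{-1,1}\simeq\HH^1(B,\g)$.
\end{lemma}

\begin{proof}
There is an exact sequence of mixed Hodge structures
\[
0\to V\to\HH^1(B^\circ,H_\Q)\to\HH^0(B,\RR^1j_*H_\Q).
\]
The middle term has weights $\geq0$, and $V$ has weights $\leq0$ as $B$ is proper. The Hodge filtration of the middle term is computed by the logarithmic de Rham complex of the canonical extension. The first nonzero graded piece of this complex is $\mathrm{Gr}_F^{-1}=\g$, placed in degree zero. Hence $\mathrm{Gr}_F^{-1}\HH^1(B^\circ,H_\C)=\HH^1(B,\g)$.

A stalk of $\RR^1j_*H_\Q$ is computed by the Koszul complex of the logarithms of the monodromies. It is a subquotient of a sum of copies of $H_{\lim}(-1)$, so its $\mathrm{Gr}_F^{-1}$ vanishes. The lemma follows.
\end{proof}

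We come to the central step of the paper.

\begin{proposition}\label{variation}
Let $L_1,\dots,L_m$ be line bundles on $W_\eta$ which are topologically trivial on the fibers over $B^\circ$. There are a Moishezon twist $w'\colon W_{\eta'}\to B$ and line bundles $L'_1,\dots,L'_m$ on it with the following property. If $E$ is any tensor product of bundles $L_s^{\pm1}$ and $\Omega^k_{W_\eta}$, and $E'$ is the corresponding bundle on $W_{\eta'}$, then $w_!E=w'_!E'$ in $\K(B)$.
\end{proposition}

\begin{proof}
\emph{Step 1: lifting the translations.} The obstruction to lifting a local section of $\g$ to a derivation of $L_s$ is a section of $\RR^1w_*\oo$. It vanishes over $B^\circ$, hence everywhere. The simultaneous lifts to all the $L_s$ therefore form a vector bundle $\tilde\g$, which is an extension of $\g$ by $\oo_B^m$. They commute with each other, since they do so over $B^\circ$. The kernel $\tilde\Lambda$ of the exponential map on $\tilde\g$ is an extension of $\Lambda$ by $\Z(1)^m$. In particular $\tilde\Lambda=j_*j^*\tilde\Lambda$, and $\tilde\Lambda$ generates $\tilde\g$ over $\oo_B$.

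Over $B^\circ$, the $L_s$ give algebraic sections of the dual of $A$, hence an algebraic extension of $A$ by $\mathbb G_m^m$ with Lie algebra $\tilde\g$. This extension is the restriction of an extension $\tilde G$ of $G$. Indeed, $B$ is smooth and $G$ is smooth with connected fibers, so rigidified line bundles on $A$ and on $A\times_{B^\circ}A$ extend uniquely. The sheaf of periods of $\tilde G$ is again $j_*j^*\tilde\Lambda$, and it generates the Lie algebra of $\tilde G$. Thus $\tilde\g$ and $\tilde\Lambda$ are the Lie algebra and the sheaf of periods of the semi-abelian scheme $\tilde G$. We get an exact sequence of mixed Hodge structures
\begin{equation}\label{les}
\HH^1(B,\tilde\Lambda_\Q)\longrightarrow V\stackrel{\partial}{\longrightarrow}\HH^2(B,\Q(1))^m,
\end{equation}
compatible with the sequence $\HH^1(B,\tilde\g)\to\HH^1(B,\g)\stackrel{\partial}{\to}\HH^2(B,\oo_B)^m$.

\smallskip
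\emph{Step 2: choice of $\eta'$.} Lift the $\eta_{ik}$ to sections $\tilde\eta_{ik}$ of $\tilde\g$. Regluing $(W_\eta,L_s)$ by $\exp(-\tilde\eta_{ik})$ gives $W_0$ together with a line bundle twisted by the $s$-th component of $\exp(-\partial\eta)\in\HH^2(B,\oo_B^*)^m$. Tensor it with a line bundle which is ample on the general fiber, and take the direct image. This is a twisted coherent sheaf of some rank $r>0$ on $B$. Its determinant shows that the twisting class is killed by $r$. Hence $\partial\eta$ is the $(-1,1)$-component of a class $\gamma\in\HH^2(B,\Q(1))^m$.

Since $B$ is projective, the Hodge structure $\partial V$ has a complement in $\HH^2(B,\Q(1))^m$. Write $\gamma=\partial v+\gamma'$ accordingly, with $v\in V$. By Lemma \ref{hodge} we may view $\eta$ as an element of $V^{-1,1}$. Then $\partial\eta$ lies in $\partial V_\C$, so $\gamma'$ has no $(-1,1)$-component, and $\partial(\eta-v^{-1,1})=0$. By \eqref{les}, the element $\eta-v^{-1,1}$ lifts to
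\[
\xi\in I^{-1,1}\,\HH^1(B,\tilde\Lambda_\C).
\]
Let $\zeta$ be the image of $\xi$ in $\HH^1(B,\tilde\g)$. We define $(W_{\eta'},L'_s)$ by regluing $(W_\eta,L_s)$ by $\exp(-\zeta_{ik})$. The class $\eta'$ is the image of the rational class $v$, so $W_{\eta'}$ is Moishezon.

\smallskip
\emph{Step 3: effect on direct images.} The sheaf $\tilde\g$ acts on $E$ by Lie derivatives. Filter each $\Omega^k$ by the images of the $w^*\Omega_B^a\otimes\Omega^{k-a}$. For a function $t$ on $B$ and a vertical field $u$, the operator $\mathrm{Lie}_{tu}-t\,\mathrm{Lie}_u=dt\wedge\iota_u$ raises this filtration. So $E$ has a finite invariant filtration such that the action on its graded pieces is $\oo_B$-bilinear.

Let $\cg$ be a higher direct image of one of these pieces. It is a module over $\mathrm{Sym}\,\tilde\g$, that is, a coherent sheaf on the total space of $\tilde\g^*$ whose support $\Gamma$ is finite over $B$. Sections of $\tilde\g$ are functions on this total space, so $\exp(-\zeta)$ defines a line bundle $N$ on it. The sheaf corresponding to $\cg$ for $W_{\eta'}$ is $\cg\otimes N$. It is therefore enough to prove that $N$ is trivial on each resolution $Z$ of a subvariety of $\Gamma$.

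\smallskip
\emph{Step 4: triviality of $N$.} We may take $Z$ projective. Let $\nu\colon Z\to B$ be the projection, and $\chi\colon\nu^*\tilde\g\to\oo_Z$ the tautological linear form. If $\lambda$ is a local section of $\tilde\Lambda$, then $\exp\lambda$ acts trivially on $\cg$, so the function $e^\lambda$ equals $1$ on $\Gamma$. Hence $\chi$ sends $\nu^{-1}\tilde\Lambda$ to $\Z(1)$. The pullback of $N$ to $Z$ is then the flat line bundle attached to
\[
-\chi(\nu^*\xi)\in\HH^1(Z,\C).
\]
Let $Z^\circ\subset Z$ be a dense Zariski open set over which $\nu^{-1}\tilde\Lambda$ is a variation of mixed Hodge structure. On $Z^\circ$, the map $\chi\colon\nu^{-1}\tilde\Lambda\to\Z(1)$ factors through the Lie algebra, so it kills $F^0$. It is thus a morphism of variations, and $\chi(\nu^*\xi)$ restricts to an element of $I^{-1,1}\,\HH^1(Z^\circ,\Q(1))$. But the only types occurring in $\HH^1(Z^\circ,\Q(1))$ are $(-1,0)$, $(0,-1)$ and $(0,0)$. Since $\HH^1(Z,\C)$ injects into $\HH^1(Z^\circ,\C)$, we get $\chi(\nu^*\xi)=0$.
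\end{proof}

We now show that these line bundles account for all sheaves, up to torsion.

\begin{lemma}\label{const}
Let $Z\to B$ be a surjective map such that every meromorphic function on the manifold $Z$ comes from $B$. Let $P$ be a projective variety over $B$, and $\cg$ a coherent sheaf on $Z\times_BP$. Then for $z$ in a dense Zariski open set, the isomorphism class of the sheaf $\cg_z$ on $P_b$ depends only on the image $b$ of $z$. Over an alteration of $B$, these sheaves are the general members of an algebraic family.
\end{lemma}

\begin{proof}
The open subset of $Z$ over which $\cg$ is flat maps to the algebraic stack of coherent sheaves on the fibers of $P\to B$. The smallest reduced closed substack containing the image is irreducible, and has a dense open substack which is a gerbe over a variety $M$. Near any point of $Z$, the map lifts to a meromorphic map to a Quot scheme. We thus get a meromorphic map $Z\dashrightarrow M$ over $B$ with Zariski dense image. By hypothesis, $M\to B$ is birational. The gerbe has a section over a finite extension of $\C(B)$, and the lemma follows.
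\end{proof}

\begin{lemma}\label{sheaves}
Assume that every meromorphic function on $W=W_\eta$ comes from $B$. Given finitely many coherent sheaves on $W$, there is an alteration $B'\to B$ with the following property. On the corresponding twist $W'\to B'$, their transforms are congruent modulo $\T(W')$ to sums of line bundles which are topologically trivial on the fibers over $B'^\circ$.
\end{lemma}

\begin{proof}
The hypothesis is preserved by alterations. Let $\ff$ be one of the sheaves. The action of $A$ on $W$ extends meromorphically to a projective compactification $P$ of $A$. Apply Lemma \ref{const} to the transform of $\ff$ under $W\times_BP\dashrightarrow W$. We find that, on a general fiber, $\ff$ is isomorphic to all its translates. So it is locally free there, and is an iterated extension of topologically trivial line bundles \cite[Theorem 4.17]{Muk}.

Suppose that $\ff$ has positive rank. After an alteration, there is a line bundle $M$ on $W_0$, topologically trivial on the fibers of $A$, such that the sheaves $E_i=w_*(\ff\otimes M^{-1})$ on the $U_i$ have positive rank. Here we have identified $W_{|U_i}$ with $W_{0|U_i}$. By Step 1 above, the automorphisms $\exp\eta_{ik}$ lift to $M$, so the $E_i$ glue up to invertible functions. The main components of their spaces of lines therefore glue to a compact variety which is generically a projective bundle over $B$. This variety is Moishezon, because the anticanonical bundle of a resolution is relatively big.

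After a further alteration it has a meromorphic section. This gives a subsheaf of $\ff$ of rank one, isomorphic to $M$ on the general fiber. That subsheaf is congruent modulo torsion to its double dual, which is a line bundle. We conclude by induction on the rank.
\end{proof}

It remains to relate general K\"ahler fibrations to twists. The next statement is a variant of the relative Albanese construction of Fujiki \cite{Fu} and Campana \cite{Ca}.

\begin{proposition}\label{alb}
Let $h\colon X\to B$ be the algebraic reduction of a compact K\"ahler manifold. Assume that $h$ is holomorphic, smooth over $B^\circ$, and has Moishezon general fiber.
\begin{enumerate}
\item[(i)] All fibers of $h$ are Moishezon.
\item[(ii)] After an alteration of $B$ and a resolution of the pulled back fibration, there is a surjective Moishezon map over $B$ from $X$ to a twist $W_\eta$.
\end{enumerate}
\end{proposition}

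\begin{proof}
(i) A very general fiber is K\"ahler and Moishezon, hence projective. The monodromy preserves its N\'eron-Severi lattice, the ample cone and the Hodge norm on this lattice. It therefore acts on the lattice through a finite group, and fixes an ample class. By the global invariant cycle theorem, a multiple of this class is the restriction of some $a\in\HH^2(X,\Z(1))$.

The image of $a$ in $\HH^0(B,\RR^2h_*\oo_X)$ vanishes by $(*)$. So a cocycle representing $a$ is, over each Stein open set $U_i$, the coboundary of a cochain $b_i$ with values in $\oo_X$. We obtain line bundles $L_i=\exp b_i$ of class $a$ on $h^{-1}(U_i)$, and
\[
L_i\otimes L_k^{-1}=\exp v_{ik},
\]
where $v_{ik}=[b_i-b_k]$ is a cocycle with values in $\RR^1h_*\oo_X$. As the $L_i$ are ample on the general fiber, $h$ is Moishezon locally over $B$. This proves (i).

\smallskip
(ii) The Albanese varieties of the smooth fibers form a polarized family. After an alteration, this family is isogenous to an abelian scheme $A$ of the kind considered above. Let $e$ be the dimension of the fibers, and $N$ the degree of $a^e$ on them. For $x$ in a smooth fiber over $U_i$, let $\phi_i(x)\in A$ be the image of the zero-cycle $N[x]-c_1(L_i)^e$, which has degree zero. This defines a meromorphic map $h^{-1}(U_i)\dashrightarrow W_{0|U_i}$.

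A product of divisor classes with two algebraically trivial factors has trivial Albanese image. Hence $\phi_i-\phi_k=u(\exp v_{ik})$, where $u$ is the homomorphism from the relative Picard variety to $A$ given by intersection with $-e\,a^{e-1}$. Its differential extends to a map of canonical extensions $\RR^1h_*\oo_X\to\g$. If $\eta$ is the image of $(v_{ik})$, the $\phi_i$ glue to a meromorphic map $\phi\colon X\dashrightarrow W_\eta$. We modify $X$ to make it holomorphic.

The image of a general fiber of $h$ generates the corresponding abelian variety. If it were a proper subvariety, it would have positive Kodaira dimension \cite[\S10]{Ue}. Relative pluricanonical forms would then give meromorphic functions on $X$ not coming from $B$. So $\phi$ is surjective.

By $(*)$, the map $\phi^*\colon\RR^1w_*\oo\to\RR^1h_*\oo_X$ is an isomorphism. Therefore the $L_i$ glue up to line bundles coming from $W_\eta$, and up to invertible functions coming from $B$. For large $l$, the sheaves $\phi_*L_i^l$ have a positive rank $r$, and the line bundles $L_i^{lr}\otimes\phi^*\det(\phi_*L_i^l)^{-1}$ glue to a line bundle on $X$. It is ample on the general fiber of $\phi$, so $\phi$ is Moishezon.
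\end{proof}

\section{Proof of the theorems}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P$ be the class of manifolds which are bimeromorphic to K\"ahler manifolds and whose algebraic reduction has Moishezon general fiber. The first condition passes to images and to resolutions of subvarieties. The second one holds as soon as there is a map onto a projective variety with Moishezon general fiber, since such a map factors through the algebraic reduction.

By Lemma \ref{grr}, it suffices to prove that every $X$ in $\mathcal P$ endowed with a map to $Y$ is good. We argue by induction on $n=\dim X$. As goodness is a bimeromorphic invariant, we may assume that we are in the situation of Proposition \ref{alb}, and that $f$ factors through a morphism $B\to Y$. By part (i) of that proposition, the resolutions of the proper subvarieties of $X$ belong to $\mathcal P$, so they are good. By part (ii), some cover of $X$ has a surjective Moishezon map to a twist $W=W_\eta$ over an alteration of $B$, which we rename $B$. In view of Lemma \ref{crit}, it is enough to show that $W$ is good.

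\smallskip
The manifold $W$ has dimension at most $n$, is bimeromorphic to a K\"ahler manifold, and has Moishezon fibers over $B$. The resolutions of its proper subvarieties are thus good by induction. Moreover, all its meromorphic functions come from $B$. The same properties hold for the twist $W'$ over any alteration $B'$ of $B$.

Let $\Sigma$ be a finite subset of $\K(W)$. Choose $W'$ by Lemma \ref{sheaves}, and resolve the map $W'\dashrightarrow W$. We get a modification $\mu\colon Z\to W'$, a cover $\pi\colon Z\to W$ and line bundles $L_1,\dots,L_m$ on $W'$, topologically trivial on the fibers over $B'^\circ$, such that
\begin{equation}\label{span}
\pi^*\Sigma\subset\sum_s\Q\,\mu^*L_s+\T(Z).
\end{equation}
Apply Proposition \ref{variation} to $(W',L_s)$, and let $(W'',L'_s)$ be the resulting Moishezon twist, which is good. A Laurent polynomial in the $\mu^*L_s$ has the same direct image in $\K(Y)$ as the same polynomial in the $L'_s$. The direct image is therefore continuous on $\Q[\mu^*L_s^{\pm1}]$. By Lemma \ref{crit} (i), the map $\K(W)\to\K(Y)$ is regular. The same argument applies to $W'$.

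\smallskip
It remains to show that $\delta_W$ vanishes on $\Sigma$. To compute $\delta_{W'}(L_s)$ and $\delta_{W''}(L'_s)$, we may replace the series $\theta^{-1}$ on both manifolds by one and the same polynomial in $\theta$. The two expressions then involve only direct images of the tensor products considered in Proposition \ref{variation}. Hence
\[
\delta_Z(\mu^*L_s)=\delta_{W'}(L_s)=\delta_{W''}(L'_s)=0.
\]
By \eqref{span} and Lemma \ref{crit} (ii), $\delta_W$ vanishes on $\Sigma$. Thus $W$ is good, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We first note that $S$ is good over a point. Its proper subvarieties are Moishezon, and on a modification of $S$ any finite set of classes consists of combinations of vector bundles modulo torsion. For vector bundles, the continuity of the Euler characteristic and the vanishing of $\delta$ follow from the index theorem \cite{AS}. So Lemma \ref{crit} applies.

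We now prove, by induction on $\dim B$, that $B\times S$ is good for every projective manifold $B$ endowed with a map $g\colon B\to Y$. Let $p$ and $q$ be the projections to $B$ and $S$. A subvariety of $B\times S$ which does not dominate $S$ is Moishezon. One which dominates $S$ is a product $B_1\times S$, as we see by applying Lemma \ref{const} over a point to its structure sheaf. The resolutions of proper subvarieties are therefore good.

Let $\ff$ be a coherent sheaf on $B\times S$. By Lemma \ref{const}, its restrictions to the general slices $B\times\{s\}$ are isomorphic to a fixed sheaf $\cg$. Put $R=\mathrm{End}\,\cg$ and $V=q_*\mathcal Hom(p^*\cg,\ff)$. Over a dense Zariski open subset of $S$, the sheaf $V$ is locally free of rank one over $\oo_S\otimes R$, and the map $q^*V\otimes_Rp^*\cg\to\ff$ is an isomorphism. Filtering $\cg$ by the powers of the radical of $R$, we see that $\ff$ is congruent modulo torsion to a sum of exterior tensor products. Since sheaves on $B$ are generically free, we obtain
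\[
\K(B\times S)=q^*\K(S)+\T(B\times S).
\]

For $x\in\K(B)$ and $y\in\K(S)$, we have $(gp)_!(p^*x\cdot q^*y)=\chi(S,y)\,g_!x$. So $(gp)_!$ is regular by Lemma \ref{crit} (i). Moreover
\[
(gp)_!\bigl(\Psi_{B\times S}\,q^*y\bigr)=\chi(S,\Psi_Sy)\,g_!(\Psi_B1)=\chi(S,y)\,\Psi_Y(g_!1),
\]
which says that $\delta(q^*y)=0$. By Lemma \ref{crit} (ii), $B\times S$ is good. We take $B=Y$ and apply Lemma \ref{grr}.
\end{proof}

\end{document}
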